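# A short proof of the Hermite limit theorem for the heat equation with a long-range random potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lechiheb proved that the solution of the one-dimensional heat equation with a large long-range potential, given by a polynomial of a Gaussian process, converges to a Feynman–Kac functional of a Hermite process. We give a short, self-contained proof of the full theorem. It rests on two observations. The binary expansion of the space variable turns pointwise mean-square convergence of the integrated potential into convergence in norm. The Feynman–Kac functional is convex, so an upper bound for it already implies a Lipschitz estimate. The proof needs no tightness argument and uses only second moments of the potential, so it also removes the polynomial assumption.

## 1. The theorem

We use the setting of [7], with the Fourier convention $\hat f(\eta)=\int e^{-is\cdot\eta}f(s)\,ds$.

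**The potential.** Let $m\ge1$ be an integer, let $0<\alpha<1/m$, and put $H=1-m\alpha/2\in(\frac12,1)$. Let
$$R(y)=\int_{\mathbb R} e^{iy\eta}|\eta|^{\alpha-1}b(\eta)\,d\eta,\qquad R(0)=1,$$
where $b\ge0$ is even, bounded and continuous at $0$, with $b(0)>0$. Assume that $|R(y)|\le C_R(1+|y|)^{-\alpha}$ and that $|y|^\alpha R(y)\to\kappa>0$ as $|y|\to\infty$. Assume also that the centred Gaussian process with covariance $R$ has a continuous version; this is the only role of condition (G3) in [7].

Let $I_q$ denote the multiple Wiener–Itô integrals of a two-sided Brownian motion on $(\Omega,\mathbb P)$. Define real unit vectors $a$ and $a_{\varepsilon,y}$ of $L^2(\mathbb R)$ by
$$\hat a(\eta)=\big(2\pi|\eta|^{\alpha-1}b(\eta)\big)^{1/2},\qquad a_{\varepsilon,y}(s)=\varepsilon^{-1/2}a\big((y-s)/\varepsilon\big).$$
Let $G_\varepsilon(y)=I_1(a_{\varepsilon,y})$, in its continuous version. Its covariance is $R((y-z)/\varepsilon)$. This is the coupling of [7], where $G_\varepsilon(y)$ is written $g_\varepsilon(y/\varepsilon)$.

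Let $\gamma$ be the standard Gaussian measure and $H_q$ the monic Hermite polynomials. Let $\Phi\in L^2(\gamma)$ be continuous and of Hermite rank $m$, that is, $\Phi=\sum_{q\ge m}c_qH_q/q!$ with $c_m\neq0$. In [7], $\Phi$ is a polynomial. Set
$$V_\varepsilon(y)=\varepsilon^{-m\alpha/2}\Phi(G_\varepsilon(y)),\qquad W_\varepsilon(y)=\int_0^yV_\varepsilon(z)\,dz .$$

**The equation.** Let $\varphi$ be bounded and continuous. Let $B$ be an independent Brownian motion, with expectation $\mathbb E^B$. As in [7], the solution of $\partial_tu_\varepsilon=\frac12\partial_{xx}u_\varepsilon+V_\varepsilon u_\varepsilon$ with initial condition $\varphi$ is defined by
$$u_\varepsilon(t,x)=\mathbb E^B\Big[\varphi(x+B_t)\exp\int_0^tV_\varepsilon(x+B_s)\,ds\Big].$$

**The limit.** For $\varepsilon\ge0$ and $y\in\mathbb R$, define real symmetric kernels $K^y_\varepsilon$ on $\mathbb R^m$ by
$$\widehat{K^y_\varepsilon}(\eta)=\Big(\int_0^ye^{-iz(\eta_1+\dots+\eta_m)}dz\Big)\prod_{j=1}^m\big(2\pi|\eta_j|^{\alpha-1}b(\varepsilon\eta_j)\big)^{1/2}.\tag{1}$$
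The proof of Lemma 1 shows that they are square integrable. Put
$$W(y)=\frac{c_m}{m!}\,I_m(K_0^y).$$
This is the process $\beta Z$ of [7], where $Z$ is the Hermite process of order $m$ and index $H$, and $\beta=c_m\big(\kappa^m/(m!\,H(2H-1))\big)^{1/2}$.

Fix $\rho\in(H,1)$. Let $\mathcal C_\rho$ be the separable Banach space of continuous functions $w$ on $\mathbb R$ with $w(y)=o(|y|^\rho)$ at infinity, with norm
$$\|w\|_\rho=\sup_y\frac{|w(y)|}{(1+|y|)^\rho}.$$
By truncation and mollification, $C^1_c(\mathbb R)$ is dense in $\mathcal C_\rho$. For $w\in\mathcal C_\rho$, put
$$\Lambda_{t,x}(w)=2\int_x^{x+B_t}w(y)\,dy-2\int_0^tw(x+B_s)\,dB_s,\qquad U_{t,x}(w)=\mathbb E^B\big[\varphi(x+B_t)e^{\Lambda_{t,x}(w)}\big].$$
Itô's formula, applied to a primitive of $w$, gives
$$\Lambda_{t,x}(w)=\int_0^tw'(x+B_s)\,ds\qquad\text{if }w\in C^1.\tag{2}$$

**Theorem.**

1. Almost surely, $W_\varepsilon$ and a version of $W$ belong to $\mathcal C_\rho$. Moreover, $\mathbb E\|W_\varepsilon-W\|_\rho^2\to0$ as $\varepsilon\to0$.
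2. Almost surely, $u_\varepsilon$ and $u(t,x):=U_{t,x}(W)$ are finite and continuous on $[0,\infty)\times\mathbb R$. For every $T>0$, $u_\varepsilon\to u$ in probability in $C([0,T]\times\mathbb R)$, with the topology of locally uniform convergence. In particular, the convergence holds in law and for finite-dimensional distributions.
3. If $\varphi\ge0$ and $\varphi\not\equiv0$, then almost surely $0<u(t,x)<\infty$ for all $t>0$ and $x\in\mathbb R$.

For polynomial $\Phi$, parts 2 and 3 are the main theorem of [7] (Theorem 3.2). Part 1 strengthens [7, Theorem 3.1].

## 2. Previous work and what is new

For Gaussian long-range potentials, convergence was proved through Duhamel expansions by Komorowski and Nieznaj [6] and by Bal [1]. Gu and Bal [3] treated imaginary potentials of Hermite rank one. For real potentials of arbitrary rank, the only earlier proof I know is Lechiheb's [7].

I keep from [7] the identity (2), the weighted norm, the computation of the kernels (1), and an exponential-martingale bound. The identity, the norm and such a bound already appear in the work of Iftimie, Pardoux and Piatnitski on mixing potentials [4, (3.6), Lemma 4.1, Proposition 4.4]. The remaining steps are replaced as follows.

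| Step | In [7] | Here |
|---|---|---|
| The limit kernel is in $L^2$ | Regularised oscillatory integrals (Lemma 5.1) | Fatou's lemma |
| Variance bounds and higher Hermite terms | Chaos by chaos, with three regimes (Lemma 5.3) | The single inequality (3) |
| Convergence in $\mathcal C_\rho$ | Hypercontractivity, the Garsia–Rodemich–Rumsey inequality, a compactness criterion and Prokhorov's theorem (Lemmas 4.2, 4.3, 5.4 and §5.5) | The binary expansion (4) |
| Continuity of $U$ | Itô isometry, uniform integrability and a subsequence argument (Lemma 6.3 and §6.3) | Convexity |
| Convergence in probability | A second tightness argument, for pairs (§6.3) | No additional step |

The shorter proof also gives more: non-polynomial $\Phi$, mean-square convergence in norm, and the pathwise error bound (7).

The individual devices are classical. The reduction to the leading Hermite term and the convergence of spectral kernels go back to Taqqu [10, 11] and to Dobrushin and Major [2]. Dyadic chaining is Kolmogorov's, and Taqqu [10] used second moments to obtain tightness on compact intervals when $H>\frac12$. That bounded convex functions are locally Lipschitz is a textbook fact. We prove what we need of each of these.

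Beyond measure theory and Itô's formula, the proof quotes only the following facts; see [8, §1.1] and [9].

- **(F1)** If $X,Y$ are jointly Gaussian standard variables, then $\mathbb E[H_p(X)H_q(Y)]=\mathbf 1_{p=q}\,q!\,(\mathbb E XY)^q$.
- **(F2)** The map $I_m$ is linear, and $\mathbb E[I_m(K)^2]=m!\|K\|_2^2$ for symmetric $K$. If $\|f\|_2=1$, then $H_m(I_1(f))=I_m(f^{\otimes m})$.
- **(F3)** A continuous local martingale $M$ with $M_0=0$ satisfies $\mathbb E\, e^{M_t-\langle M\rangle_t/2}\le1$. Also, $\mathbb P(\max_{s\le T}|B_s|>r)\le2e^{-r^2/(2T)}$.

## 3. Proof of the theorem

Constants $C$ may change from line to line. They depend only on $R$, $\Phi$ and $\rho$.

### 3.1. Convergence at one point

**Lemma 1.** *For all $y,z\in\mathbb R$ and $\varepsilon>0$, we have $\mathbb E|W_\varepsilon(y)-W_\varepsilon(z)|^2\le C|y-z|^{2H}$. For each $y$, $W_\varepsilon(y)\to W(y)$ in $L^2(\Omega)$.*

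*Proof.* Let $\Psi\in L^2(\gamma)$ have no Hermite component of order less than $n$, where $n\ge m$. By (F1) and $|R|\le1$,
$$\big|\mathbb E\big[\Psi(G_\varepsilon(z))\Psi(G_\varepsilon(z+r))\big]\big|\le\|\Psi\|^2_{L^2(\gamma)}|R(r/\varepsilon)|^n .$$
Since $\varepsilon^{-\alpha}|R(r/\varepsilon)|\le C_R|r|^{-\alpha}$, every interval $J$ of length $h$ satisfies
$$\mathbb E\Big|\varepsilon^{-m\alpha/2}\int_J\Psi(G_\varepsilon(z))\,dz\Big|^2\le 2C_R^m\|\Psi\|^2_{L^2(\gamma)}\;h\int_0^hr^{-m\alpha}|R(r/\varepsilon)|^{n-m}\,dr .\tag{3}$$
For $n=m$, the right side is a constant times $h^{2H}$. Taking $\Psi=\Phi$ proves the first claim. For $\Psi=\Phi-c_mH_m/m!$ and $n=m+1$, the right side tends to $0$ by dominated convergence. So it remains to treat $\Psi=H_m$.

The map $z\mapsto a_{\varepsilon,z}^{\otimes m}$ is continuous into $L^2(\mathbb R^m)$. Hence integration in $z$ commutes with $I_m$ and with the Fourier transform, which are bounded linear maps. Since
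$$\widehat{a_{\varepsilon,z}}(\eta)=\varepsilon^{\alpha/2}e^{-iz\eta}\big(2\pi|\eta|^{\alpha-1}b(\varepsilon\eta)\big)^{1/2},$$
fact (F2) gives
$$\varepsilon^{-m\alpha/2}\int_0^yH_m(G_\varepsilon(z))\,dz=I_m\Big(\varepsilon^{-m\alpha/2}\int_0^ya_{\varepsilon,z}^{\otimes m}\,dz\Big)=I_m(K^y_\varepsilon).$$
By (3), (F2) and Plancherel's theorem, the functions $\widehat{K^y_\varepsilon}$, $\varepsilon>0$, are bounded in $L^2(\mathbb R^m)$. From (1) we read off that, almost everywhere,
$$\widehat{K^y_\varepsilon}\to\widehat{K^y_0}\qquad\text{and}\qquad\big|\widehat{K^y_\varepsilon}\big|\le\big(\sup b/b(0)\big)^{m/2}\,\big|\widehat{K^y_0}\big| .$$
Fatou's lemma shows that $\widehat{K^y_0}\in L^2$. Dominated convergence then gives $K^y_\varepsilon\to K^y_0$ in $L^2$, so $I_m(K^y_\varepsilon)\to I_m(K^y_0)$ in $L^2(\Omega)$. ∎

### 3.2. Convergence in norm

**Lemma 2.** *The processes $W_\varepsilon$ belong to $L^2(\Omega;\mathcal C_\rho)$ and converge in this space to a version of $W$.*

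*Proof.* Let $X$ be a continuous function with $X(0)=0$. For $h\in\mathbb D:=\{2^j:j\in\mathbb Z\}$, define $S_h(X)\ge0$ by
$$S_h(X)^2=\sum_{\pm}\sum_{k\ge1}\frac{|X(\pm kh)-X(\pm(k-1)h)|^2}{(1+kh)^{2\rho}} .$$
We claim that
$$\|X\|_\rho\le\sum_{h\in\mathbb D}S_h(X).\tag{4}$$
By symmetry, take $y\ge0$, and let $y_h=h\lfloor y/h\rfloor$. Then $y_h=0$ for $h>y$, and $y_h\to y$ as $h\to0$. Therefore
$$X(y)=\sum_{h\in\mathbb D}\big(X(y_h)-X(y_{2h})\big).$$
Since $y_{2h}\in\{y_h,\,y_h-h\}$ and $y_h\le y$, the term of index $h$ is at most $(1+y)^\rho S_h(X)$ in absolute value. This proves (4).

Because $2\rho>1$, comparison with $\int_0^\infty(1+sh)^{-2\rho}ds$ and with $\sum_k(kh)^{-2\rho}$ gives
$$\sum_{k\ge1}(1+kh)^{-2\rho}\le C\min(h^{-1},h^{-2\rho}).$$
So, by Lemma 1, both $X=W_\varepsilon$ and $X=W_\varepsilon-W_{\varepsilon'}$ satisfy
$$\|S_h(X)\|_{L^2(\Omega)}\le C\min\big(h^{H-1/2},\,h^{H-\rho}\big).\tag{5}$$
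The right side is summable over $h\in\mathbb D$, since $\frac12<H<\rho$.

Take first $X=W_\varepsilon$. Then (4), (5) and Minkowski's inequality give $\mathbb E\|W_\varepsilon\|_\rho^2<\infty$. The same holds for any exponent in $(H,\rho)$, so $W_\varepsilon\in\mathcal C_\rho$ almost surely.

Now take $X=W_\varepsilon-W_{\varepsilon'}$ and let $\varepsilon,\varepsilon'\to0$. By Lemma 1, the second moment of each increment in $S_h(X)$ tends to $0$ and is at most $Ch^{2H}$. Dominated convergence in $k$ gives $\|S_h(X)\|_{L^2(\Omega)}\to0$ for each $h$. By (4), (5) and dominated convergence in $h$, we get $\mathbb E\|W_\varepsilon-W_{\varepsilon'}\|_\rho^2\to0$.

Thus $W_\varepsilon$ converges in the Banach space $L^2(\Omega;\mathcal C_\rho)$. By Lemma 1, the limit is a version of $W$. ∎

### 3.3. Convexity of the Feynman–Kac functional

**Lemma 3.** *Let $Q=[0,T]\times[-\ell,\ell]$. There is a non-decreasing function $A:[0,\infty)\to[1,\infty)$ such that, whenever $v,w\in\mathcal C_\rho$ have norm at most $N$,*
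$$\sup_Q|U(w)-U(v)|\le2\|\varphi\|_\infty\,A(N+1)\,\|w-v\|_\rho .$$
*For every $w\in\mathcal C_\rho$, the function $U(w):(t,x)\mapsto U_{t,x}(w)$ is finite and continuous on $Q$.*

*Proof. Upper bound.* Let $(t,x)\in Q$ and $\|w\|_\rho\le N$. Put $M_t=\int_0^tw(x+B_s)\,dB_s$ and $D=1+\ell+\max_{s\le T}|B_s|$. Then $|w|\le ND^\rho$ on the range of $x+B$ up to time $T$. Write
$$e^{\Lambda_{t,x}(w)}=\exp\big(-2M_t-4\langle M\rangle_t\big)\cdot\exp\Big(2\int_x^{x+B_t}w+4\langle M\rangle_t\Big).$$
The square of the first factor has mean at most $1$, by (F3) applied to $-4M$. The Cauchy–Schwarz inequality gives
$$\mathbb E^Be^{\Lambda_{t,x}(w)}\le A(N):=\Big(\mathbb E^B\exp\big(4ND^{1+\rho}+8TN^2D^{2\rho}\big)\Big)^{1/2}.\tag{6}$$
This is finite, because $D$ has a Gaussian tail and both powers of $D$ are less than $2$.

*Lipschitz bound.* Suppose first that $\varphi\ge0$. Since $\Lambda_{t,x}$ is linear, $U_{t,x}$ is non-negative and convex. Let $d=\|w-v\|_\rho>0$ and $z=w+(w-v)/d$. Then $\|z\|_\rho\le N+1$ and $w=\frac1{1+d}\,v+\frac d{1+d}\,z$. Hence, by (6),
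$$U_{t,x}(w)\le\frac{U_{t,x}(v)+d\,U_{t,x}(z)}{1+d}\le U_{t,x}(v)+d\,\|\varphi\|_\infty A(N+1).$$
Exchanging $v$ and $w$ gives the two-sided estimate. For general $\varphi$, apply it to $\varphi^+$ and $\varphi^-$.

*Continuity.* If $w\in C_c^1$, then $U(w)$ is continuous by (2) and bounded convergence. For general $w$, the density of $C_c^1$ and the Lipschitz bound show that $U(w)$ is a uniform limit on $Q$ of continuous functions. ∎

### 3.4. Conclusion

Part 1 is Lemma 2. By (2), almost surely $u_\varepsilon=U(W_\varepsilon)$, and $u=U(W)$ by definition. By Lemma 3, $U$ maps $\mathcal C_\rho$ continuously into $C([0,T]\times\mathbb R)$ for every $T$. So $u_\varepsilon$ and $u$ are random elements of that space.

On the event $\{\|W_\varepsilon-W\|_\rho\le1\}$, whose probability tends to $1$, Lemma 3 gives
$$\sup_Q|u_\varepsilon-u|\le2\|\varphi\|_\infty\,A\big(\|W\|_\rho+2\big)\,\|W_\varepsilon-W\|_\rho .\tag{7}$$
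The factor $A(\|W\|_\rho+2)$ is almost surely finite and does not depend on $\varepsilon$. Hence the right side tends to $0$ in probability for every $Q$. This proves part 2.

Finally, let $\varphi\ge0$, $\varphi\not\equiv0$ and $t>0$. Then $\varphi(x+B_t)>0$ with positive probability, so $U_{t,x}(w)>0$ for every $w\in\mathcal C_\rho$. This proves part 3. ∎

*Remark.* The continuity of $\Phi$ was needed only to apply (2) to $W_\varepsilon$. By the Itô–Tanaka and occupation formulas [9, Chapter VI, §1], (2) holds for every locally absolutely continuous $w$. The theorem therefore holds for every Borel $\Phi\in L^2(\gamma)$ of rank $m$.

## 4. Two complements

The proof of the theorem is complete. This section derives two further results of [7] from the same lemmas, and extends the second.

### 4.1. The local-time form of the limit

Fix $(t,x)$, and let $L(y)$ be the local time of $x+B$ at time $t$ and level $y$. Almost surely, $L$ has compact support and is Hölder continuous of every order less than $\frac12$ [9, Chapter VI, §1].

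Let $w\in\mathcal C_\rho$ be locally Hölder continuous of some order greater than $\frac12$. The two exponents can be chosen with sum greater than $1$. By Young's theorem [12], the Riemann–Stieltjes sums for $\int L\,dw$ then converge as their mesh tends to $0$.

**Proposition 4** ([7, Proposition 3.3]). *For such $w$, almost surely $\Lambda_{t,x}(w)=\int L\,dw$.*

*Proof.* For $0<h\le1$, let $w_h(y)=h^{-1}\int_y^{y+h}w$. These averaging operators have norm at most $2$ on $\mathcal C_\rho$, and they tend to the identity on $C^1_c$. Hence $w_h\to w$ in $\mathcal C_\rho$.

Choose $Q$ containing $(t,x)$. By (6), linearity and $|s|\le e^s+e^{-s}$, we have $\mathbb E^B|\Lambda_{t,x}(v)|\le2A(1)\|v\|_\rho$ for all $v\in\mathcal C_\rho$. So $\Lambda_{t,x}(w_h)\to\Lambda_{t,x}(w)$ in $L^1$. On the other hand, (2) and the occupation formula give
$$\Lambda_{t,x}(w_h)=\int L\,w_h'\,dy=\frac1h\int_0^h\sum_{k\in\mathbb Z}L(s+kh)\big(w(s+kh+h)-w(s+kh)\big)\,ds .$$
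This is an average of Riemann–Stieltjes sums of mesh $h$, so it tends to $\int L\,dw$ almost surely. ∎

The process $W=\beta Z$ is locally Hölder continuous of every order less than $H$. This follows from Lemma 1, the equivalence of all $L^p$ norms ($p<\infty$) on a fixed Wiener chaos [5, Theorem 5.10], and Kolmogorov's criterion. Therefore
$$u(t,x)=\mathbb E^B\Big[\varphi(x+B_t)\exp\Big(\beta\int L\,dZ\Big)\Big].$$

### 4.2. Infinite mean

**Proposition 5.** *Let $m\ge2$, and suppose that $c_m>0$ or that $m$ is odd. If $\varphi\ge0$, $\varphi(x)>0$ and $t>0$, then $\mathbb E\,u(t,x)=\infty$.*

The case $m=2$ is [7, Theorem 3.4]. The case of odd $m\ge3$ is conjectured in [7, §10]. The proof combines convexity with the usual change-of-measure lower bound of large deviation theory.

*Proof.* Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. For $\lambda\in\mathbb R$ and $\delta>0$, let $\Gamma(y)=\lambda\chi((y-x)/\delta)$. Define a real function $\theta\in L^2(\mathbb R)$ by
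$$\hat\theta(\eta)=\hat\Gamma(\eta)\big(2\pi|\eta|^{\alpha-1}b(0)\big)^{-1/2}.$$
By scaling, $\frac12\|\theta\|_2^2=c\lambda^2\delta^\alpha$, where $c$ does not depend on $\lambda$ or $\delta$.

Let $\tilde{\mathbb E}$ denote expectation under the probability measure with density
$$e^{I_1(\theta)-\|\theta\|_2^2/2}=\sum_{q\ge0}\frac{I_q(\theta^{\otimes q})}{q!}.$$
Then $\tilde{\mathbb E}I_1(\theta)=\|\theta\|_2^2$. By part 1 of the theorem and the Cauchy–Schwarz inequality, $\tilde{\mathbb E}\|W\|_\rho<\infty$. Orthogonality of the chaoses, Parseval's identity and (1) give
$$\tilde{\mathbb E}W(y)=\frac{c_m}{m!}\langle K_0^y,\theta^{\otimes m}\rangle=\frac{c_m}{m!}\int_0^y\Gamma(z)^m\,dz .$$

The function $\log U_{t,x}$ is continuous on $\mathcal C_\rho$, and it is convex by Hölder's inequality. Applying Jensen's inequality twice, and then (2), we obtain
$$\begin{aligned}\log\mathbb E\,u(t,x)&\ge\tilde{\mathbb E}\Big[\log U_{t,x}(W)-I_1(\theta)+\tfrac12\|\theta\|_2^2\Big]\\&\ge\log U_{t,x}(\tilde{\mathbb E}W)-\tfrac12\|\theta\|_2^2\\&\ge\log p_\delta+\frac{t\,c_m}{m!}\lambda^m-c\lambda^2\delta^\alpha ,\end{aligned}$$
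where $p_\delta=\mathbb E^B[\varphi(x+B_t);\ \max_{s\le t}|B_s|\le\delta]$. For small $\delta$ we have $p_\delta>0$, because $\varphi>0$ near $x$ and $B$ stays in $[-\delta,\delta]$ up to time $t$ with positive probability.

Fix such a $\delta$ with $c\delta^\alpha<t|c_m|/m!$. Let $|\lambda|\to\infty$, with the sign chosen so that $c_m\lambda^m>0$. The lower bound tends to $+\infty$. ∎
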